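\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{obs}{Observation}
\newtheorem*{barany}{B\'ar\'any's Theorem}
\def\N{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\P{\mathcal{P}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Highly connected two-coloured subgraphs]{Highly connected two-coloured subgraphs of multicoloured complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,r,2,k)$ be the largest $m$ such that every $r$-colouring of $E(K_n)$ has a $k$-connected subgraph with at most two colours and at least $m$ vertices. Liu, Morris and Prince found the leading term of this function when $r+1$ is a power of $2$, and asked what happens for other $r$. We find the second term: if $r+1=2^d\ge 8$ and $n$ is large, then $m(n,r,2,k)$ is within $5$ of $\frac{4n-(r-1)(k-1)}{r+1}$, with equality infinitely often. We also show that the leading term is exactly $4n/2^d$ whenever $2^d\le r+1\le(1+\eps)2^d$, for an absolute constant $\eps>0$, and we prove their conjecture that $m(n,6,2,k)=3n/4-O(k)$.
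\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. Bollob\'as asked for the largest integer $m=m(n,r,s,k)$ such that every $r$-colouring of $E(K_n)$ has a $k$-connected subgraph with at least $m$ vertices and at most $s$ colours. (We set $m=0$ if some colouring has no $k$-connected subgraph with at most $s$ colours.) The case $s=1$ was studied in \cite{BG,LMP1}. This paper is about the case $s=2$.

We first recall what is known. Liu, Morris and Prince~\cite{LMP2} proved that if $r\ge3$, $d=\lfloor\log_2(r+1)\rfloor$ and $n\ge 16kr^2+4kr$, then
\begin{equation}\label{old}
\frac{4n}{r+1}-O\big(kr(r+k)\big)\;\le\; m(n,r,2,k)\;\le\;4\left\lceil\frac{n}{2^d}\right\rceil .
\end{equation}
The leading terms agree when $r+1$ is a power of $2$. They also found the leading term for $r\le5$, made a conjecture for $r=6$, and posed the problem of determining $m(n,r,2,k)$, up to an error depending on $r$ and $k$, for the remaining $r$. Later, Liu and Person~\cite{LP} used the regularity lemma to obtain bounds for $s\le2$ and $k=o(n)$. Alon, Buci\'c, Christoph and Krivelevich~\cite{ABCK} showed that $m(n,r,s,k)=\Theta(2^sn/r)$ for fixed $s$ and large $r$ and $n$, and determined $m(n,r,s,1)$ up to a logarithmic factor for all $s$ and large $n$. As far as we know, the coefficient of $n$ in the lower bound of \eqref{old} had not been improved for any $r\ge6$.

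Our first result replaces the error term in \eqref{old} by the correct one.

\begin{thm}\label{exact}
There is an absolute constant $C$ with the following property. Let $n,r,k\in\N$, with $r\ge7$, $r+1$ a power of $2$ and $n\ge Cr^{14}k$. Then
$$\frac{4n-(r-1)(k-1)}{r+1}\;\le\; m(n,r,2,k)\;<\;\frac{4n-(r-1)(k-1)}{r+1}+5.$$
The lower bound is attained whenever $k$ is odd and $r+1$ divides $n-r(k-1)/2$.
\end{thm}

The condition $r\ge7$ is needed, because $m(n,3,2,k)=n-k+1$ for large $n$, see \cite{LMP2}. Our second result improves the leading term of the lower bound in \eqref{old} whenever $r+1$ is not a power of $2$. It solves the problem of Liu, Morris and Prince for a set of $r$ of positive lower density.

\begin{thm}\label{gap}
There is an absolute constant $\eps>0$ with the following property. Let $n,r,k\in\N$ with $r\ge4$, and let $d=\lfloor\log_2(r+1)\rfloor$. Then
$$m(n,r,2,k)\;\ge\;\min\left\{\frac{4}{2^d},\,\frac{4(1+\eps)}{r+1}\right\}\big(n-2r^{12}k\big).$$
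In particular, if $r+1\le(1+\eps)2^d$, then
$$\frac{4n}{2^d}-16r^{11}k\;\le\; m(n,r,2,k)\;\le\;\frac{4n}{2^d}+4.$$
\end{thm}

Thus the coefficient of $n$ is not asymptotic to $4/r$ as $r\to\infty$: it stays constant on a long interval after each power of $2$. We have not found the best value of $\eps$; we show in Section~\ref{probs} that it is at most $1/8$. Our last result proves the conjecture of \cite{LMP2} for six colours.

\begin{thm}\label{six}
For all $n,k\in\N$ we have
$$\frac{3n}{4}-O(k)\;\le\; m(n,6,2,k)\;\le\;3\left\lceil\frac n4\right\rceil.$$
\end{thm}

In Section~\ref{tools} we reduce the problem, with an error linear in $k$, to a weighted problem about components. Section~\ref{structure} describes the weighted colourings which are nearly extremal. Theorems~\ref{exact}, \ref{gap} and \ref{six} are proved in Sections~\ref{power}, \ref{nonpower} and \ref{r=6} respectively, and Section~\ref{probs} contains some open problems.

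\section{Tools}\label{tools}

Throughout, $R=r+1$, the vertex set is $V$, and the constants implied by $O(\cdot)$ are absolute. Given a set $S$ of colours, $G_S$ is the spanning subgraph formed by the edges with colours in $S$. An \emph{$S$-component} is the vertex set of a component of $G_S$, possibly a single vertex. It is \emph{monochromatic} if $|S|=1$ and \emph{two-coloured} if $|S|=2$. A \emph{weighted $r$-colouring} is an $r$-colouring of the edges of a finite complete graph whose vertices have positive weights, and $w(A)$ denotes the total weight in a set $A$.

We shall use the colourful Carath\'eodory theorem~\cite{Bar}.

\begin{barany}
If a point $z\in\RR^b$ lies in the convex hull of each of the sets $P_0,\dots,P_b\subset\RR^b$, then there are $p_i\in P_i$ such that $z$ lies in the convex hull of $\{p_0,\dots,p_b\}$.
\end{barany}

\begin{lemma}\label{select}
Let $\F$ be a family of fewer than $D$ subsets of an $n$-set $V$, and let $J$ be a digraph on $V$ with all out-degrees at most $\Delta$. If $D^3(2\Delta+1)\le\ell<n$, then there is a probability measure $\mu$ on $V$, whose support is independent in $J$, such that $\mu(B)\le|B|/(n-\ell)$ for all $B\in\F$.
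\end{lemma}

\begin{proof}
Represent each vertex by its incidence vector in $\RR^{\F}$, and let $z$ be the vector with coordinates $|B|/(n-\ell)$. The mean of any $n-\ell$ or more vertices is at most $z$ in each coordinate. By Carath\'eodory's theorem, this mean is a convex combination of at most $D$ of them. We can therefore remove, one after another, $D^2(2\Delta+1)$ disjoint sets $P_i$ of size at most $D$, each having a point $z_i\le z$ in its convex hull.

Join two of these sets if $J$ has an arc between them. The resulting graph has average degree at most $2D\Delta$, so by Tur\'an's theorem some $D$ of the sets are pairwise non-adjacent. Translate each of these by $z-z_i\ge0$, and apply B\'ar\'any's Theorem. Undoing the translations, we obtain a convex combination which is at most $z$ and uses at most one vertex from each set. Its coefficients form the measure $\mu$.
\end{proof}

The next lemma is our reduction. It begins by splitting repeatedly along small separators, as in the proof of Mader's theorem~\cite{Mader}.

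\begin{lemma}\label{reduce}
Let $r\ge4$, $\ell=r^{12}k$ and $n>\ell$, and let $E(K_n)$ be $r$-coloured. There are partitions $\P_S$ of $V$, one for each pair $S$ of colours, and a set $Y\subset V$ with positive weights of total $R(1-\ell/n)$, such that the following hold.
\begin{enumerate}
\item[$(a)$] If $B\in\P_S$ and $|B|>2n/R$, then $G_S[B]$ is $k$-connected.
\item[$(b)$] $w(B)\le R|B|/n$ for every $B\in\P_S$.
\item[$(c)$] Each $S$-component of the colouring induced on $Y$ lies in one part of $\P_S$.
\item[$(d)$] Call a class of the common refinement of all the $\P_S$ a \emph{cell}. Every cell with at most $rk$ vertices has weight at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $S$, start with $G_S$ and repeat the following step while possible. Take a component $H$ which has more than $n/R\ge k$ vertices and is not $k$-connected. Choose $Z$ with $|Z|<k$ such that $H-Z$ is disconnected, and let $A$ be a smallest component of $H-Z$. Delete the edges between $A$ and $Z$, and add them to a digraph $J$, directed away from $A$.

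Each time a vertex lies in $A$, the order of its component is at least halved. For a given $S$ this happens at most $\lceil\log_2R\rceil\le r$ times. Hence, after all pairs $S$ have been treated, the maximum out-degree $\Delta$ of $J$ satisfies $2\Delta+1\le r^3k$.

To form $\P_S$, take the final components, and merge those of order at most $n/R$ into sets of size at most $2n/R$, all but at most one of which are larger than $n/R$. Then $(a)$ holds and $|\P_S|\le R$. In the same way, merge the cells with at most $rk\le n/(4R)$ vertices into at most $4R$ sets of size at most $n/(2R)$. Let $\F$ consist of these sets and the parts of all the $\P_S$, so that $|\F|\le\binom r2R+4R<r^3$.

Apply Lemma~\ref{select} with $D=r^3$, let $Y$ be the support of $\mu$, and put $w=R(1-\ell/n)\mu$. This gives $(b)$ and $(d)$. No edge inside $Y$ was deleted, so $(c)$ holds too.
\end{proof}

\begin{cor}\label{transfer}
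Let $r\ge4$ and $\alpha\ge4/R$. Suppose that in every weighted $r$-colouring some two-coloured component carries at least a proportion $\alpha$ of the weight. Then $m(n,r,2,k)\ge\alpha(n-2r^{12}k)$ for all $n$ and $k$.
\end{cor}

\begin{proof}
We may assume that $n>2\ell$. By Lemma~\ref{reduce}$(b)$ and $(c)$, some $B\in\P_S$ has $|B|\ge\alpha(n-\ell)>2n/R$, and $G_S[B]$ is $k$-connected by $(a)$.
\end{proof}

We shall also need to know how much $k$-connected graphs can overlap.

\begin{lemma}\label{overlap}
Let $H_1,\dots,H_q$ be $k$-connected graphs such that no union of two or more of them is $k$-connected. Then
$$\sum_i|V(H_i)|-\Big|\bigcup_iV(H_i)\Big|\le(k-1)(q-1).$$
\end{lemma}

\begin{proof}
If $q\ge2$, then some set $Z$ of at most $k-1$ vertices disconnects the union. Each $H_i-Z$ is connected, so the graphs fall into two non-empty families whose unions meet only in $Z$. Apply induction to both families.
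\end{proof}

\section{Nearly extremal colourings}\label{structure}

Call a weighted $r$-colouring \emph{$\eps$-extremal} if every two-coloured component has weight at most $4$ and the total weight $W$ is at least $(1-\eps)R$. In such a colouring,
\begin{equation}\label{five}
\text{no two-coloured component contains five disjoint sets of weight $>4/5$.}
\end{equation}
The following lemma supplies almost $R$ sets to which \eqref{five} applies. We regard a matching as a partially defined involution without fixed points.

\begin{lemma}\label{clusters}
Let $\eps>0$ be less than a suitable absolute constant, and let $r\ge4$. Every $\eps$-extremal $r$-colouring has $W\le R$. Moreover, for some integer $t$ with $0\le t=O(\sqrt\eps R)$, it has $N=R-t$ disjoint sets of weight greater than $4/5$, called \emph{clusters}, and matchings $\sigma_1,\dots,\sigma_r$ on the set of clusters, such that the following hold after renaming the colours.
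\begin{enumerate}
\item[$(a)$] If $\sigma_iX$ is defined, then $X\cup\sigma_iX$ is connected in colour $i$. If also $i\ne1$, then all edges between $X$ and $\sigma_iX$ have colour $i$.
\item[$(b)$] For each $X$, the cluster $\sigma_iX$ is defined for all but at most $3t$ colours $i$, and different colours give different clusters.
\item[$(c)$] $\sigma_i\sigma_jX=\sigma_j\sigma_iX$ whenever both sides are defined.
\end{enumerate}
If $t=0$, then $R=2^d$ for some $d$, and the clusters and colours can be labelled by $\FF_2^d$ and $\FF_2^d\setminus\{0\}$ so that $\sigma_iX_g=X_{g+i}$.
\end{lemma}

\begin{proof}
We start with an observation from \cite{LMP2}. Let $A^*$ be a heaviest monochromatic component, and let $a^*=w(A^*)$. Each vertex outside $A^*$ sends at least two colours into $A^*$, or it would be the centre of a heavier monochromatic star. It does not send the colour of $A^*$, and each other colour is sent by a set of weight at most $4-a^*$. Hence $2(W-a^*)\le(r-1)(4-a^*)$, that is,
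\begin{equation}\label{astar}
(r-3)(a^*-2)\le2(R-W).
\end{equation}
In particular, $a^*\le2+10\eps<41/20$.

\medskip
\noindent\emph{Step 1: A colour with many heavy components.}
Let $T_j$ be the sum of the squares of the weights of the components of colour $j$, and rename the colours so that $T=T_1$ is largest. Let the components of colour $1$ be $A_1,A_2,\dots$, and put
$$a_p=w(A_p),\qquad f_p=\sqrt{\frac{a_p}{4-a_p}},\qquad F=\sum_pa_pf_p.$$
Let $B$ be a component of a colour $j\ne1$, and let $x_p=w(A_p\cap B)$. The sets $A_p$ which meet $B$ lie in one $\{1,j\}$-component, so the numbers $f_p^2/(1+f_p^2)=a_p/4$ with $x_p>0$ have sum at most $1$. By the Cauchy--Schwarz inequality, $(\sum f_px_p)^2\le\sum(1+f_p^2)x_p^2$. Equivalently, summing over ordered pairs,
$$\sum_{p\ne q}(1+f_pf_q)x_px_q\le w(B)^2.$$
Any two vertices in different sets $A_p$ lie in a common $B$. Summing over all $j$ and $B$ therefore gives $\sum_{p\ne q}(1+f_pf_q)a_pa_q\le(r-1)T$. Adding the terms with $p=q$, we obtain
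\begin{equation}\label{key}
W^2+F^2\le\Big(r-1+\frac4{4-a^*}\Big)T.
\end{equation}
On the other hand,
\begin{equation}\label{slack}
2F-T=\sum_pa_pf_p\Big(2-\sqrt{a_p(4-a_p)}\Big),
\end{equation}
and every term of this sum is non-negative. If $W>R$, then $a^*<2$ by \eqref{astar}, and so $WT\le2WF\le W^2+F^2\le RT$, which is absurd. Thus $W\le R$.

Since $T\le3W$ and $W\ge(1-\eps)R$, the right-hand side of \eqref{key} is at most $WT+O(\eps)W^2$. Hence
$$(W-F)^2+W(2F-T)=O(\eps)W^2,$$
so $F\ge(1-O(\sqrt\eps))W$ and $2F-T=O(\eps)W$. Call $A_p$ \emph{heavy} if $a_p>19/10$. For the other components the bracket in \eqref{slack} exceeds $1/400$, so together they contribute $O(\eps)W$ to $F$. Each heavy component contributes at most $2+O(\eps)$. Let $N$ be twice the number of heavy components, and let $t=R-N$. We have shown that $t\le O(\sqrt\eps R)$.

\medskip
\noindent\emph{Step 2: Splitting the heavy components.}
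At least two colours appear between any two heavy components, since $a^*<19/5$. Call them \emph{partners} if exactly two appear. Three heavy components weigh more than $4$, so each colour joins a heavy component $A$ to at most one other. It follows that $N-2\le r-1$, so $t\ge0$, and that at most $t$ of the other heavy components are not partners of $A$. Since $3t<R-2$, every heavy component has a partner.

Let $A$ and $A'$ be partners, with colours $j$ and $j'$ between them. Let $X\cup Y$, where $X\subset A$ and $Y\subset A'$, be a non-trivial component of colour $j$ in the bipartite graph between them. Write $\bar X=A\setminus X$ and $\bar Y=A'\setminus Y$. All edges from $X$ to $\bar Y$ and from $\bar X$ to $Y$ have colour $j'$. If $\bar X$ were empty, then $A\cup Y$ or $A\cup\bar Y$ would be connected in one colour and have weight at least $w(A)+w(A')/2>a^*$. So $\bar X$ is non-empty, and likewise so is $\bar Y$. Since colour $j'$ does not connect $A\cup A'$, all edges from $X$ to $Y$ and from $\bar X$ to $\bar Y$ have colour $j$.

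The partition $\{X,\bar X\}$ does not depend on the partner. Indeed, suppose that a partner $A''$, joined to $A$ in colours $l$ and $l'$, gives a different partition. Then a class of one partition meets both classes of the other, so the colours $j$ and $l$ connect $A\cup A'\cup A''$. This set weighs more than $4$.

The clusters are the classes of these partitions. One of $Y$ and $\bar Y$ weighs more than $19/20$, and each is joined to $\bar X$ in a single colour. Hence $w(\bar X)<a^*-19/20<11/10$, and so $w(X)>4/5$. The same holds for $\bar X$.

\medskip
\noindent\emph{Step 3: The matchings.}
Let $\sigma_1$ exchange the two clusters of each heavy component. For $j\ne1$, let $\sigma_j$ match two clusters if they lie in partners and are joined in colour $j$. Then $(a)$ holds. So does $(b)$, since each cluster is matched in at least $1+2(N/2-1-t)=r-3t$ colours. If $(c)$ failed, then $X$, $\sigma_iX$, $\sigma_jX$, $\sigma_j\sigma_iX$ and $\sigma_i\sigma_jX$ would be five distinct clusters in one $\{i,j\}$-component, contrary to \eqref{five}.

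Finally, if $t=0$, then the $\sigma_i$ are distinct commuting involutions which act transitively on the $R$ clusters. A transitive abelian permutation group is regular. So the $\sigma_i$ generate an elementary abelian $2$-group of order $R$, and they are its non-identity elements.
\end{proof}

\section{The case $r+1=2^d$}\label{power}

In this section the colours are the non-zero vectors of $\FF_2^d$. We begin with the construction, which adds small separating sets to the colouring used in \cite{LMP2}.

\begin{lemma}\label{upper}
Let $R=2^d\ge4$, $u=\lfloor(k-1)/2\rfloor$ and $n>ru$. Then
$$m(n,r,2,k)\le4\left\lceil\frac{n-ru}{R}\right\rceil+2u.$$
\end{lemma}

\begin{proof}
Take disjoint sets $U_i$ of size $u$, one for each colour $i$. Divide the other vertices as evenly as possible into sets $V_g$, for $g\in\FF_2^d$. Give the edges between $V_g$ and $V_h$ colour $g+h$, and colour the edges inside each $V_g$ arbitrarily. Give colour $i$ to the edges inside $U_i$ and from $U_i$ to the sets $V_g$, and give colour $i$ or $j$ to the edges between $U_i$ and $U_j$.

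Every component of $G_{\{i,j\}}-(U_i\cup U_j)$ is either a single vertex, or lies in the four sets $V_g$ indexed by a coset of $\langle i,j\rangle$. Since $2u<k$, a $k$-connected subgraph of $G_{\{i,j\}}$ meets only one of these components.
\end{proof}

For the lower bound we need an inequality about the complete graph on $\FF_2^d$, in which the edge $gh$ has colour $g+h$. For a pair $S$ of colours, the edges with colours in $S$ form $R/4$ disjoint $4$-cycles, which we call \emph{$S$-squares}. Given a graph $E$ on $\FF_2^d$, let $\nu_S(E)$ be the number of $S$-squares containing an edge of $E$. Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{stars}
Let $R=2^d\ge8$, and let $E$ be a spanning forest of stars on $\FF_2^d$ with no isolated vertex. Then, summing over all pairs $S$ of colours,
$$\sum_S\left(\nu_S(E)+\frac{R-2}{R-4}\big(\nu_S(E)-1\big)^+\right)\ge\binom r2.$$
\end{lemma}

\begin{proof}
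Let $E$ consist of $p$ stars, with $b_1,\dots,b_p$ edges, so that $1\le p\le R/2$ and $E$ has $R-p$ edges. Let $e_i$ be the number of edges of colour $i$, let $z\le R-2$ be the number of colours with $e_i=0$, and put $\nu=\sum_S\nu_S(E)$. Exactly $\binom z2$ pairs $S$ have $\nu_S(E)=0$, so $\sum_S(\nu_S(E)-1)^+=\nu-\binom r2+\binom z2$. The required inequality is therefore equivalent to
\begin{equation}\label{want}
2\nu-(R-1)(R-2)+\kappa z(z-1)\ge0,\qquad\text{where }\kappa=\frac{R-2}{2(R-3)}.
\end{equation}

Every edge lies in $R-2$ squares, and no square contains three edges of $E$. Two adjacent edges lie in one common square, two edges of the same colour lie in two, and any other two edges lie in none. Hence
$$2\nu=2(R-p)(R-2)-\sum_lb_l(b_l-1)-2\sum_ie_i(e_i-1).$$
Since $\sum(b_l-1)=R-2p$, the first sum is at most $(R-2p+1)(R-2p)$. Since $e_i\le p$ and $\sum(e_i-1)^+=z+1-p$, the second is at most $p(z+1-p)$. So the left-hand side of \eqref{want} is at least
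$$\Psi(p,z)=2(p-1)(R-p+1)-2pz+\kappa z(z-1).$$

If $p=1$, then $z=0$ and $\Psi=0$. As $\Psi$ is concave in $p$, it remains to check $p=2$ and $p=R/2$, for all integers $0\le z\le R-2$. Since $R\ge8$ and $\kappa>1/2$, we have $\Psi(2,z)\ge(z^2-9z+28)/2>0$. Finally, $\Psi(R/2,R-2)=0$, and for $z\le R-2$ we have
$$\Psi(R/2,z)-\Psi(R/2,z-1)=2\kappa(z-1)-R<0.$$
This proves \eqref{want}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We have $4(n-ru)/R+2u=(4n-2u(r-1))/R$, where $2u=k-1$ for odd $k$ and $2u=k-2$ for even $k$. So Lemma~\ref{upper} gives the upper bound, and reduces the statement about equality to the lower bound.

Fix an $r$-colouring of $E(K_n)$, and let $M$ be the largest order of a $k$-connected subgraph with at most two colours. We may assume that $M\le4n/R$. Apply Lemma~\ref{reduce}. Every part of every $\P_S$ has at most $4n/R$ vertices, and hence weight at most $4$. The weighted colouring on $Y$ is therefore $\eps$-extremal with $\eps=\ell/n\le1/(Cr^2)$. If $C$ is large enough, then the integer $t$ in Lemma~\ref{clusters} is less than $1$, so $t=0$. Label the colours and the clusters $X_g$ as in that lemma.

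For each $S$-square $Q$, the four clusters $X_g$ with $g\in Q$ lie in one part $B_Q$ of $\P_S$. This part has weight greater than $16/5$. Consequently $|B_Q|>16n/(5R)$, the graph $G_S[B_Q]$ is $k$-connected, and different $S$-squares give different parts. Moreover, each $X_g$ lies in a single cell $L_g$. We have $L_g\subset B_Q$ whenever $g\in Q$, and $|L_g|>rk$ by Lemma~\ref{reduce}$(d)$.

Now let $v$ be any vertex of $K_n$. For each $g$, choose a colour $i$ in which $v$ sends at least $k$ edges to $L_g$, and mark the edge $\{g,g+i\}$. Let $E_v$ be a minimal set of marked edges covering $\FF_2^d$; this is a forest of stars. For an $S$-square $Q$, let $H_Q$ be the subgraph of $G_S$ induced by $B_Q$ and all vertices $v$ such that $E_v$ contains an edge of $Q$. Each such vertex has at least $k$ neighbours in $B_Q$, so $H_Q$ is $k$-connected.

Fix $S$. Each of the $R/4$ graphs $H_Q$ has at most $M$ vertices, while the union of any two has more than $32n/(5R)>M$. A vertex $v$ lies in at least $\nu_S(E_v)$ of them. Using Lemma~\ref{overlap}, we get
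$$\sum_v\nu_S(E_v)\le\frac{RM}4\qquad\text{and}\qquad\sum_v\big(\nu_S(E_v)-1\big)^+\le\frac{(k-1)(R-4)}4.$$
Average over $S$ and apply Lemma~\ref{stars} to each $E_v$. This gives
$$n\le\frac{RM}{4}+\frac{(k-1)(R-2)}4,$$
which is the required lower bound on $M$.
\end{proof}

\section{The case $r+1\ne2^d$}\label{nonpower}

The upper bound in Theorem~\ref{gap} is that of \eqref{old}. The lower bound comes from the following weighted statement.

\begin{thm}\label{between}
There is an absolute constant $\eps>0$ such that, for every $\eps$-extremal $r$-colouring with $r\ge4$, some power of $2$ lies in the interval $[W,R]$.
\end{thm}

It is classical that a $1$-factorisation of a complete graph, in which any two factors form $4$-cycles, comes from $\FF_2^d$; see \cite{Cam}. We first prove an approximate version of this, by a majority argument in the spirit of \cite{BLR}. We then use \eqref{five} to obtain both inequalities with no error term.

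\begin{proof}
Apply Lemma~\ref{clusters}. If $t=0$, then $R$ is the required power of $2$. So assume that $t\ge1$. Constants can then be absorbed into $O(t)$, and by choosing $\eps$ small we can make $t/N$ as small as we wish.

Call a colour $i$ \emph{large} if $\sigma_i$ is undefined at no more than $N/100$ clusters. By Lemma~\ref{clusters}$(b)$, all but at most $300t$ colours are large. Given three clusters, all but $O(t)$ colours $j$ are \emph{free} for them, meaning that $\sigma_j$ is defined at all three and matches no two of them.

\medskip
\noindent\emph{Step 1: The group.}
A word $u$ of length $l$ in the large colours defines, by composition, an injective partial map $\sigma_u$ which is undefined at no more than $lN/100$ clusters. We claim that if two words $u,u'$ of length at most $4$ agree at one cluster, then they agree wherever both are defined.

Let both be defined at $X$. Suppose that $\sigma_j$ is defined at every cluster which the two words visit starting from $X$, and that both words are defined at $\sigma_jX$. Repeated use of Lemma~\ref{clusters}$(c)$ gives $\sigma_u\sigma_jX=\sigma_j\sigma_uX$, and similarly for $u'$. So the words agree at $\sigma_jX$ if and only if they agree at $X$. This applies to at least $0.92N-O(t)>N/2$ clusters $\sigma_jX$. Any two such sets of clusters intersect, and the claim follows.

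Any three words of length at most $4$ are defined at a common cluster, so agreement is an equivalence relation on these words. Let $\Gamma$ be the set of classes. Each cluster is matched to $N-O(t)$ others by large colours, so any cluster can be taken to any cluster by a word of length $2$. Hence every class contains a word of length $2$.

Multiply classes by concatenating representatives of length at most $2$. This operation is well defined and associative, as one sees by evaluating at a cluster where all the words involved are defined; such a cluster exists because their total length is less than $100$. The empty word gives an identity. The classes $g_i$ of the large colours generate $\Gamma$, and they are distinct commuting involutions. Thus $\Gamma$ is a finite elementary abelian $2$-group, which we write additively.

Fix a cluster $X_0$, and identify each cluster $X$ with the class of the words taking $X_0$ to $X$. This embeds the set of clusters in $\Gamma$. A word of length at most $2$ acts, wherever it is defined, by adding its class. In particular $\sigma_iX=X+g_i$ for large $i$. Call $X+Y$ the \emph{direction} of a pair $\{X,Y\}$ of clusters. A word of length $2$ is defined at $0.98N$ or more clusters, so each non-zero element of $\Gamma$ is the direction of at least $0.49N$ pairs.

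We shall prove that $W\le|\Gamma|\le R$.

\medskip
\noindent\emph{Step 2: $|\Gamma|\le R$.}
For any colour $c$, let $M_c$ be the set of pairs of clusters with an edge of colour $c$ between them. This is a matching. Otherwise, take two intersecting pairs and a colour $j$ which is free for their three clusters; then $c$ and $j$ connect six clusters.

Call a pair \emph{pure} if only one colour appears between its clusters. Let $\{X,Y\}\in M_c$, and let $\{X',Y'\}\in M_c$ be a pure pair with a different direction. Then $X'$ is not of the form $\sigma_jX$ with $j$ large and $\sigma_jY$ defined. If it were, then $X,Y,X',Y'$ and $Y+g_j$ would be five distinct clusters connected by $c$ and $j$. So there are only $O(t)$ choices for $X'$. It follows that if $M_c$ has pairs in two different directions, then it has only $O(t)$ pure pairs.

Give each non-zero element of $\Gamma$ a unit charge. Share it equally among the pairs in that direction, and share the charge of each pair equally among the colours appearing on it. If $M_c$ has at most one direction, then $c$ receives at most $1$. Otherwise $c$ receives at most $(N/4+O(t))/(0.49N)<1$. Hence $|\Gamma|-1\le r$.

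\medskip
\noindent\emph{Step 3: Placing every vertex in $\Gamma$.}
We claim that for each vertex $v$ there is $h(v)\in\Gamma$ such that, for at least $0.9N$ large colours $b$, the element $h(v)+g_b$ is a cluster and all edges from $v$ to it have colour $b$. If $v$ lies in a cluster $X$, we take $h(v)=X$.

Suppose that $v$ lies in no cluster. No colour joins $v$ to three clusters, since with a free colour it would connect six. So all but $O(t)$ clusters receive only large colours from $v$. Also, there are at most $2r$ pairs $(Y,b)$ such that the cluster $Y$ receives the large colour $b$ from $v$. By averaging, there is a cluster $X$, receiving only large colours, such that at most two of these pairs have $Y+g_b=X$. Let $a$ be a colour which $v$ sends to $X$.

Call a colour $b$ \emph{bad} if it is not large, if $b=a$, or if $\sigma_a\sigma_bX$ is undefined. There are at most $N/100+O(t)$ bad colours. Discard the clusters which receive a bad colour from $v$, those at which $\sigma_a$ is undefined, those in the at most two pairs above, and $X$ and $X+g_a$. At least $0.97N-O(t)\ge0.9N$ clusters remain.

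Let $Y$ be one of them, and let $b$ be any colour which $v$ sends to $Y$. The $\{a,b\}$-component of $v$ contains the clusters
$$X,\quad X+g_b,\quad X+g_a+g_b,\quad Y,\quad Y+g_a.$$
By \eqref{five} these are not all distinct, so $Y\in X+\langle g_a,g_b\rangle$. We have excluded $Y=X$, $Y=X+g_a$ and $Y=X+g_b$, and hence $Y=X+g_a+g_b$. In particular $Y$ determines $b$, so the claim holds with $h(v)=X+g_a$.

\medskip
\noindent\emph{Step 4: The colours between fibres.}
Call the sets $V_x=h^{-1}(x)$ \emph{fibres}, and call a fibre \emph{full} if its weight exceeds $4/5$. Each cluster $X$ is contained in $V_X$, so the number $N'$ of full fibres satisfies $N\le N'\le|\Gamma|\le R$. Let $V_x$ be non-empty.

First, no colour $c$ joins $V_x$ to two different clusters $Y,Y'\ne x$. Suppose that $v,v'\in V_x$ send colour $c$ to $Y,Y'$ respectively. At least $1.8N-r$ large colours $j$ have the property of Step~3 for both $v$ and $v'$. Choose one such that $\sigma_j$ is defined at $Y$ and $Y'$, and $g_j\notin\{x+Y,x+Y',Y+Y'\}$. Then $c$ and $j$ connect the five distinct clusters $x+g_j$, $Y$, $Y'$, $Y+g_j$ and $Y'+g_j$, a contradiction.

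So at most $r-(N-1)=t$ clusters other than $x$ receive more than one colour from $V_x$. Hence, for at least $0.9N-t$ large colours $j$, the element $x+g_j$ is a cluster and all edges from $V_x$ to it have colour $j$.

Next, no colour $c$ joins $V_x$ to two other full fibres $V_y$ and $V_{y'}$. Otherwise choose $j$ with the property just proved for each of $x,y,y'$, and with $g_j\notin\{x+y,x+y',y+y'\}$. Then $c$ and $j$ connect $V_y$, $V_{y'}$ and the three clusters $x+g_j$, $y+g_j$ and $y'+g_j$. These sets are disjoint, contrary to \eqref{five}.

Let $\Lambda$ be the graph on the full fibres in which two fibres are joined, in colour $c$, if all edges between them have colour $c$. By the last paragraph, $\Lambda$ is properly edge-coloured, and each vertex has at most $r-(N'-1)\le t$ non-neighbours.

\medskip
\noindent\emph{Step 5: $W\le|\Gamma|$.}
If two edges of $\Lambda$ have the same colour, then their four fibres weigh at most $4$ in total. Indeed, they are connected by this colour together with the colour of any edge of the complete graph between the two pairs.

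List the weights of the full fibres as $w_1\ge\dots\ge w_{N'}$, and let $q=\lceil R/10\rceil$ and $p=\lceil2R/3\rceil$. The first $q$ fibres span at least $q(q-1-t)/2>r$ edges of $\Lambda$. Two of these have the same colour, so $w_q\le1$. Write $w_p=1-\beta$, where $\beta\ge0$.

Each of the first two fibres has at least $p-2-t>r/2$ neighbours among the fibres numbered $3,\dots,p$. So some colour joins each of them to such a neighbour, and hence $w_1+w_2\le4-2w_p=2+2\beta$. The average of $w_1,\dots,w_q$ is therefore at most $1+\beta$, and
$$\sum_{i=1}^{N'}(w_i-1)\le q\beta-(N'-p)\beta\le0.$$
The other $|\Gamma|-N'$ fibres weigh less than $1$ each, so $W\le|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $\eps$ be as in Theorem~\ref{between}. Given a weighted $r$-colouring, scale the weights so that the heaviest two-coloured component has weight $4$. Then either $W<(1-\eps)R$ or, by Theorem~\ref{between}, $W\le2^d$. Thus
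$$\frac4W\ge\min\left\{\frac4{2^d},\frac{4(1+\eps)}R\right\}\ge\frac4R,$$
and Corollary~\ref{transfer} gives the first statement. The second follows from \eqref{old} and the inequality $2^d>r/2$.
\end{proof}

\section{The case $r=6$}\label{r=6}

As noted in \cite{LMP2}, the upper bound in Theorem~\ref{six} comes from a balanced blow-up of a $K_4$ whose six edges have different colours. For the lower bound, by Corollary~\ref{transfer}, it suffices to rule out a weighted $6$-colouring of total weight $1$ in which every two-coloured component weighs less than $3/4$. Throughout this section we suppose that such a colouring is given.

\begin{obs}\label{cut}
If $V$ is partitioned into sets $X$ and $Y$, each of weight less than $3/4$, then at least four colours appear between $X$ and $Y$.
\end{obs}

\begin{proof}
Suppose that only the colours $1,2,3$ appear. Let $Z_c$ be the set of vertices all of whose edges to the other side have colour $c$. Suppose that the bipartite graph of colours $1$ and $2$ between $X$ and $Y$ has two or more non-trivial components, and let $X_0\cup Y_0$ be one of them. Then colour $3$ connects both $X_0\cup(Y\setminus Y_0)$ and $(X\setminus X_0)\cup Y_0$, so with one more colour it connects $V$, which is impossible. Hence $V\setminus Z_3$ lies in one $\{1,2\}$-component, and $w(Z_3)>1/4$.

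The same holds for $Z_1$ and $Z_2$. Vertices in different sets $Z_c$ cannot lie on opposite sides, so one side contains all three sets. This side weighs more than $3/4$, a contradiction.
\end{proof}

The next observation is a form of the well-known description of $3$-colourings with no connected colour. If some $S$-component weighs more than $1/2$, let $B_S$ be its complement; note that $w(B_S)>1/4$.

\begin{obs}\label{types}
Every partition $S|T|U$ of the colours into three pairs is of one of the following types.
\begin{enumerate}
\item[I.] There is a partition of $V$ into four non-empty sets such that the $S$-, $T$- and $U$-components are given by the three ways of grouping these sets in twos.
\item[II.] The sets $B_S$, $B_T$ and $B_U$ are defined and pairwise disjoint.
\end{enumerate}
\end{obs}

\begin{proof}
Let $A$ be a heaviest component of $G_S$, $G_T$ or $G_U$, say of $G_S$. We may assume that some $T$-component $A'$ meets both $A$ and $V\setminus A$. The sets $V_0=A\cap A'$, $V_1=A\setminus A'$ and $V_2=A'\setminus A$ are then non-empty. Let $V_3=V\setminus(A\cup A')$. All edges from $V_1$ to $V_2$ and from $V_0$ to $V_3$ have colours in $U$.

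If $V_3$ is empty, then $A$, $A'$ and the $U$-component containing $V_1\cup V_2$ have disjoint complements. These each weigh more than $1/4$, and so less than $1/2$. This is type~II. Otherwise the $U$-components are $V_1\cup V_2$ and $V_0\cup V_3$. The edges from $V_3$ to $V_1$ must then have colours in $T$, and those from $V_3$ to $V_2$ must have colours in $S$. This is type~I.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
We obtain a contradiction in each of two cases.

\medskip
\noindent Case 1: Some partition, say $12|34|56$, has type~I.

\medskip
Suppose that $13|24|56$ and $14|23|56$ both have type~II. Then each of the sets $B_{13},B_{14},B_{23},B_{24}$ is disjoint from $B_{56}$, so a vertex in such a set $B_S$ sends no colour of $S$ to $B_{56}$. But $12|34|56$ has type~I, so every vertex outside $B_{56}$ sends to $B_{56}$ a colour from $\{1,2\}$ and a colour from $\{3,4\}$. The four sets are therefore pairwise disjoint, which is impossible as each weighs more than $1/4$.

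So, exchanging $3$ and $4$ if necessary, we may assume that $13|24|56$ has type~I. In the same way, exchanging $5$ and $6$ if necessary, we may assume that $15|26|34$ has type~I. For each pair $S$ in our three partitions, let $\chi_S:V\to\FF_2$ be the indicator function of one of the two $S$-components. Up to additive constants,
$$\chi_{12}=\chi_{34}+\chi_{56},\qquad\chi_{13}=\chi_{24}+\chi_{56},\qquad\chi_{15}=\chi_{26}+\chi_{34}.$$

Each $\{1,2\}$-component is spanned by a complete bipartite graph whose edges have colour $1$ or $2$ and change both $\chi_{34}$ and $\chi_{56}$. Such an edge changes neither of $\chi_{13},\chi_{15}$ if its colour is $1$, and changes both if its colour is $2$. Thus $\chi_{13}+\chi_{15}$ is constant on each $\{1,2\}$-component. Up to a constant, then, $\chi_{15}$ equals either $\chi_{13}$ or $\chi_{13}+\chi_{12}=\chi_{24}+\chi_{34}$. So colour $3$ or colour $4$ does not appear between the two $\{1,5\}$-components. This contradicts Observation~\ref{cut}.

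\medskip
\noindent Case 2: Every partition has type~II.

\medskip
For each vertex $v$, regard $F_v=\{S:v\in B_S\}$ as a graph on the six colours. It has no two disjoint edges, so its edges form a star or a triangle. Call it \emph{big} if it has at least four edges. If $uv$ has colour $c$, then $c$ has the same neighbours in $F_u$ and in $F_v$. When $F_u$ and $F_v$ are big stars with different centres, this forces $c$ to be the unique isolated vertex of both. Hence there is a colour $c$ which is either the centre of every big star, or isolated in every big star.

In the first case, give cost $3$ to the pairs containing $c$ and cost $5$ to the others. Every $F_v$ costs at most $15$. But $w(B_S)>1/4$ for each $S$, so the weighted average cost exceeds $(5\cdot3+10\cdot5)/4>15$. In the second case, give cost $4$ to the pairs containing $c$ and cost $3$ to the others. Every $F_v$ costs at most $12$, but the average exceeds $(5\cdot4+10\cdot3)/4>12$. Both are impossible, and the theorem follows.
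\end{proof}

\section{Further Problems}\label{probs}

The upper bound in \eqref{old} is not the answer for every $r$. Let $2r+1=3^b$, and divide $V$ evenly into sets $V_x$ for $x\in\FF_3^b$. Colour the edges between $V_x$ and $V_y$ by the one-dimensional subspace spanned by $x-y$. Each two-coloured component meets at most nine of the sets, so
$$m(n,r,2,k)\le9\left\lceil\frac n{2r+1}\right\rceil.$$
Since $\log_23$ is irrational, infinitely many of these $r$ have $r+1>\frac32\cdot2^d$, where $d=\lfloor\log_2(r+1)\rfloor$. Hence Theorem~\ref{gap} fails for every $\eps>1/8$. Our proof gives only a very small $\eps$, and we have not been able to prove the following sharp form.

\begin{conj}\label{sharp}
For all $r\ge4$, with $d=\lfloor\log_2(r+1)\rfloor$,
$$m(n,r,2,1)\ge\min\left\{\frac4{2^d},\frac9{2r+1}\right\}n.$$
\end{conj}

By Corollary~\ref{transfer}, this would give the leading term of $m(n,r,2,k)$ for every $k$ whenever $2r+1\le9\cdot2^{d-2}$, and also whenever $2r+1$ is a power of $3$.

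Finally, Theorem~\ref{exact} requires a larger $n$ than \eqref{old} does, and we have not tried to optimise the exponent $14$.

\begin{prob}
How large must $n$ be, in terms of $r$ and $k$, for the conclusion of Theorem~\ref{exact} to hold?
\end{prob}

\end{document}
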